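# The Heegner point divisibility for Hida families without auxiliary hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Euler system divisibility in the big Heegner point main conjecture with no hypothesis on regularity of the Hecke algebra, Tamagawa factors, anomalous primes, scalars in the Galois image, or the class number. Under the classical Heegner hypothesis we also remove residual irreducibility. The same proof gives the integral divisibility in Perrin-Riou's conjecture at every odd good ordinary prime, Eisenstein or not, split or inert. We deduce the full two-variable conjecture for families through elliptic curves with surjective mod $p$ representation, when $p$ splits.

## 1. Introduction

### 1.1 Setting

Throughout, $p$ is an odd prime and $N=N^+N^-$ is prime to $p$. The field $K$ is imaginary quadratic, with discriminant $<-4$ and prime to $Np$. The primes dividing $N^+$ split in $K$, and $N^-$ is a squarefree product of an even number of inert primes.

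Write $K[c]$ for the ring class field of conductor $c$ and $K_\infty$ for the anticyclotomic $\mathbb Z_p$-extension. Let $\gamma$ generate $\Gamma=\mathrm{Gal}(K_\infty/K)$, and let $\Psi:G_K\to\Gamma$ be the projection. Let $\epsilon$ be the cyclotomic character, $\tau$ a complex conjugation, $\Sigma$ the set of places of $K$ dividing $Np$, and $G_\Sigma$ the Galois group of the maximal extension of $K$ unramified outside $\Sigma$.

For Hida families we take $p\ge5$. Let $A$ be the normalisation of a primitive branch of Hida's ordinary cuspidal Hecke algebra $\mathfrak h$ of tame level $\Gamma_0(N)$. Let $\mathbf{Ta}$ be the inverse limit of the ordinary Tate modules of the Shimura curves of discriminant $N^-$ and level $\Gamma_0(N^+)\cap\Gamma_1(p^s)$. With $\Theta$ Howard's critical character,
$$V=(\mathbf{Ta}\otimes_{\mathfrak h}\mathrm{Frac}\,A)\otimes\Theta^{-1}$$
is two-dimensional with determinant $\epsilon$. Let $W\subset V$ be any finitely generated $G_{\mathbb Q}$-stable $A$-submodule containing the image of $\mathbf{Ta}$. It need not be free. Put
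$$R=A[[\Gamma]],\qquad T=W\otimes_AR,$$
where $G_K$ acts on $R$ through $\Psi$. At $v\mid p$ there is the ordinary filtration $0\to T^+\to T\to T^-\to0$. Put
$$\mathcal F_v=\mathrm{im}\big(H^1(K_v,T^+)\to H^1(K_v,T)\big)\quad(v\mid p),\qquad \mathcal F_v=H^1(K_v,T)\quad(v\mid N).$$

Let $\mathrm{Sel}\subset H^1(G_\Sigma,T)$ be the resulting Selmer module. Let $X$ be the Pontryagin dual of the Selmer group of $T^D=\mathrm{Hom}_{\rm cts}(T,\mu_{p^\infty})$ with the orthogonal conditions. If $N^-=1$, or under hypothesis (c) below, every class at $v\mid N$ is unramified. So in those cases these are the usual Greenberg Selmer modules, as in [Z].

The big Heegner points of Howard [H07] and Longo–Vigni [LV] give a class $z\in\mathrm{Sel}$. For a height one prime $\mathfrak P$ of the normal domain $R$, put
$$\Delta_{\mathfrak P}=2\,\mathrm{len}\,(\mathrm{Sel}/Rz)_{\mathfrak P}-\mathrm{len}\,(X_{\rm tors})_{\mathfrak P}.$$
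In their settings, the main conjectures [H07, Conj. 3.3.1] and [LV, Conj. 10.8] say that $\mathrm{Sel}$ and $X$ have rank one and that every $\Delta_{\mathfrak P}$ is zero. The Euler system divisibility is the assertion $\Delta_{\mathfrak P}\ge0$.

### 1.2 Previous results

Fouquet [Fo] proved the divisibility for regular $A$ and irreducible residual representation $\bar\rho$, in general up to an error factor. Büyükboduk [Bü] constructed a big Kolyvagin system when $N^-=1$. Zerman [Z] (see also [MZ]) constructed a modified Kolyvagin system for general $N^-$. He deduced the divisibility when $z\neq0$ and all of the following hold:

- (a) $\bar\rho$ is irreducible and $p$-distinguished;
- (b) $A$ is regular;
- (c) $H^1(I_v,W)$ is free for $v\mid N$;
- (d) the residual representation of $T^-$ has no $G_{K_v}$-invariants for $v\mid p$;
- (e) the Galois image contains the scalars $\mathbb Z_p^\times$;
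- (f) $p$ does not divide the class number of $K$.

Castella–Wan [CW] obtained the opposite divisibility for regular $A$, squarefree $N$ and split $p$, under irreducibility and ramification hypotheses on $\bar\rho$.

For a single elliptic curve, Howard [H04] proved the divisibility under a surjectivity hypothesis. Burungale–Castella–Skinner [BCS] proved the equality recalled in §7. At Eisenstein primes, the results known to me that control the prime $(p)$ require $p$ to split in $K$ [CGLS, CGS, KY].

### 1.3 New results

**Theorem A.** *Suppose that $z$ is not $R$-torsion. Then $\mathrm{Sel}$ and $X$ have rank one. If $N^-=1$, or if $\bar\rho$ is irreducible, then $\Delta_{\mathfrak P}$ is a non-negative even integer for every height one prime $\mathfrak P$ of $R$.*

*In the remaining case the same holds except possibly at the finitely many primes $\mathfrak pR$, where $\mathfrak p\subset A$ has height one and $W_{\mathfrak p}/\mathfrak pW_{\mathfrak p}$ is reducible.*

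Thus (b)–(f) are removed for every $N^-$, and (a) is removed too when $N^-=1$. If $\bar\rho$ is irreducible, $\mathrm{Sel}$ is also torsion-free (§3).

The hypothesis on $z$ is the one made in [Z], and we do not remove it. In the residually irreducible setting it follows from Cornut–Vatsal [CV] when $p\nmid\varphi(N)$; see [H07, Cor. 3.1.2] and [Z].

**Theorem B.** *Let $N^-=1$, and let $E/\mathbb Q$ be an elliptic curve of conductor $N$ with good ordinary reduction at the odd prime $p$. Take $A=\mathbb Z_p$, $W=T_pE$, and let $z$ be the $p$-stabilised Heegner class of any modular parametrisation. Then $\mathrm{Sel}$ and $X$ have rank one, and*
$$\mathrm{char}(X_{\rm tors})\ \text{ divides }\ \mathrm{char}(\mathrm{Sel}/Rz)^2\quad\text{in }R=\mathbb Z_p[[\Gamma]].$$

Here $X$ is the dual of $\mathrm{Sel}_{p^\infty}(E/K_\infty)$. Nothing is assumed about $E[p]$, and $p$ may be inert.

**Theorem C.** *In Theorem B, suppose also that $p\ge5$ splits in $K$, that $K$ has odd discriminant, and that $G_{\mathbb Q}\to\mathrm{Aut}\,E[p]$ is surjective. Let $A$ be the normalised branch through $E$, with $\Theta$ trivial at $E$, and let $W=(\mathbf{Ta}\otimes_{\mathfrak h}A)\otimes\Theta^{-1}$. Then $z$ is not torsion, and $\Delta_{\mathfrak P}=0$ for every height one prime of $A[[\Gamma]]$.*

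This is Howard's conjecture for these families. The ring $A$ need not be regular, and $N$ need not be squarefree.

### 1.4 Method

We construct Kolyvagin classes up to a factor prime to $\mathfrak P$, patch them, and localise at $\mathfrak P$. We show that adding a Kolyvagin prime which detects the current class does not change $\Delta_{\mathfrak P}$. We then add such primes until the dual Selmer module is cyclic, where the inequality is clear. At an Eisenstein prime we shrink the Selmer groups of the two residual characters separately.

Patched cohomology is due to Sweeting [Sw]; see also [LZ, An]. Section 3 adapts a cocycle computation of Nekovář [N92]. The passage to a cyclic module follows the core vertex idea of Mazur–Rubin [MR], and the eigenspace argument in §5 adapts [H04]. Deducing equality from one specialisation is a familiar principle; compare [SU].

We use local duality, Poitou–Tate duality and Tate's Euler characteristic formulas for finitely generated modules over complete local rings [N06, Chs. 4–5]. The Euler characteristic formulas are used for ranks. In particular $H^2(K_v,M)=M(-1)_{G_{K_v}}$. We also use Sah's lemma: if a central element of a group acts on $M$ by a scalar $\omega$, then $\omega-1$ kills the cohomology of $M$.

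## 2. Heegner data

Let $\mathcal N$ be the set of squarefree products of inert primes $\ell\nmid Np$. If $\phi\in G_{\mathbb Q}\smallsetminus G_K$, then $\phi^2$ fixes every ring class field.

A *Heegner datum* consists of:

- a complete Noetherian normal local domain $A$ of characteristic $0$, with finite residue field of characteristic $p$;
- a finitely generated torsion-free $A$-module $W$ of rank two, with a continuous action $\rho$ of $G_{\mathbb Q}$ that is unramified outside $Np$ and has determinant $\epsilon$;
- a saturated rank one submodule $W^+$ stable under a decomposition group at $p$, which we transport by $\rho$ to the other decomposition groups;
- classes $z_n\in H^1(K[n],T)$ for $n\in\mathcal N$, with $R$, $T$, $T^\pm$ formed as in §1.1.

We also write $\rho(g)$ for $\rho(g)\otimes1$, so that $g\in G_K$ acts on $T$ as $\Psi(g)\rho(g)$. Put $a_\ell=\mathrm{tr}\,\rho(\mathrm{Fr}_\ell)$. We require the following.

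- **(W1)** $W\otimes\mathrm{Frac}\,A$ is absolutely irreducible.
- **(W2)** $H^0(K_v,W)=0$ for every finite $v\nmid p$.
- **(W3)** For $v\mid p$, the character $\chi_v:G_{K_v}\to R^\times$ of $T^-$ is nontrivial modulo every height one prime.
- **(E1)** $z_n$ is unramified outside $Np$ and vanishes in $H^1(K[n]_w,T^-)$ for $w\mid p$.
- **(E2)** $\mathrm{cor}_{K[n\ell]/K[n]}\,z_{n\ell}=a_\ell z_n$.
- **(E3)** For every Frobenius element $\phi\in G_{\mathbb Q}$ at a place above $\ell$,
$$z_{n\ell}(\phi^2)\equiv\rho(\phi)z_n(\phi^2)\pmod{(\rho(\phi)^2-1)T}.$$

Put $z=\mathrm{cor}_{K[1]/K}\,z_1$, and define $\mathrm{Sel}$, $X$ and $\Delta_{\mathfrak P}$ as before.

The congruence (E3) survives applying the same $g\in G_K$ to both classes. Indeed, $(gc)(\phi^2)=g\,c((g^{-1}\phi g)^2)$ and $g\rho(g^{-1}\phi g)=\rho(\phi)g$.

A height one prime $\mathfrak P$ of $R$ either meets $A$ in $0$, or equals $\mathfrak pR$ for a height one prime $\mathfrak p$ of $A$. In the second case we call it *vertical*.

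A *good point* of a Hida family is an arithmetic prime of weight two at which the eigenvalue of $U_p$ is not a root of unity. There are infinitely many: at every weight two point with nontrivial wild character, this eigenvalue has absolute value $\sqrt p$.

**Proposition 2.1.** *Each of the following gives a Heegner datum:*

1. *a Hida family as in §1.1;*
2. *its specialisation at a good point $\mathfrak p$, with $A'$ the normalisation of $A/\mathfrak p$ and $W'=(W\otimes A')/\mathrm{tors}$;*
3. *an elliptic curve as in Theorem B.*

*In cases 2 and 3, the image of $\rho$ contains a scalar $\ne1$.*

*Proof.* In cases 2 and 3, the representation is a finite order twist of a summand of the rational Tate module of an abelian variety. It is absolutely irreducible by Ribet's theorem. Condition (W2) holds because abelian varieties have finite torsion over local fields. The scalar exists by Bogomolov's theorem that the Galois image contains an open group of homotheties [Bo]. In case 1, (W1) and (W2) follow by specialising at a good point.

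*(W3).* We have $\chi_v=\eta\Theta^{-1}\Psi$, where $\eta$ is unramified and $\eta(\mathrm{Fr}_p)$ is the eigenvalue of $U_p$. (In case 3, $\Theta=1$ and this eigenvalue is the unit root $\alpha$.) Suppose $\chi_v\equiv1\bmod\mathfrak P$. Choose $g$ in inertia with $\Psi(g)=\gamma^{p^a}$. Then $\mathfrak P$ contains $\gamma^{p^a}-\Theta(g)$, which must be a distinguished polynomial in $\gamma-1$. So $R/\mathfrak P$ is a finite extension of $A$.

Extend a good point (in cases 2 and 3, the embedding of $A$) to a map $R/\mathfrak P\to\overline{\mathbb Q}_p$. There $\Theta$ has finite order. Hence so does $\Psi$, and hence so does $\eta$. This is a contradiction.

*(E2) and (E3).* Consider case 1. The classes $\mathfrak X_c\in H^1(K[c],W)$ are limits of twisted Kummer classes of ordinary projections of CM divisors [H07, §2.2], [LV, §7]. They are unramified outside $Np$. They satisfy $\mathrm{cor}\,\mathfrak X_{cp}=U_p\mathfrak X_c$ and $\mathrm{cor}\,\mathfrak X_{c\ell}=T_\ell\mathfrak X_c$ [H07, Prop. 2.3.1], [LV, §8]. The construction and these relations take place in $\mathbf{Ta}\otimes\Theta^{-1}$ and use no residual hypothesis. Since $T_\ell=\Theta(\mathrm{Fr}_\ell)a_\ell$, the classes
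$$y_{np^s}=U_p^{-s}\prod_{\ell\mid n}\Theta(\mathrm{Fr}_\ell)^{-1}\cdot\mathfrak X_{np^s}\qquad(s\ge1)$$
are norm compatible in $s$ and satisfy the analogue of (E2).

By Eichler–Shimura, the CM point of conductor $c\ell$ has the same reduction as the $\phi$-conjugate of the point of conductor $c$. This is the congruence underlying [H07, Prop. 2.3.2] and [LV, Prop. 8.7]. In terms of the twisted Galois action on a Jacobian, it reads $x_{c\ell}\equiv\Theta(\phi)\phi x_c$. Choose compatible systems $\tilde x$ of $p$-power roots. Then $\tilde x_{c\ell}-\Theta(\phi)\phi\tilde x_c$ reduces to an element of the Tate module. Applying $\phi^2-1$, and passing to the limit by compactness, gives the analogue of (E3) for the $y_c$.

In case 3, let $P_c\in E(K[c])$ be the Heegner points. The Kummer classes $y_c$ of $\alpha^{-s}(P_c-\alpha^{-1}P_{c/p})$, for $c=np^s$, have the same properties.

In both cases put $z_n=\varprojlim_t\mathrm{cor}_{K[np^s]/K[n]}(y_{np^s}\otimes1)$, with coefficients $W[\Gamma/\Gamma^{p^t}]$ and $s\gg t$. Then (E2) and (E3) follow.

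*(E1) at $p$.* We recall Howard's argument [H07, Prop. 2.4.5]. Put $L_s=K[np^s]_w$; this is a totally ramified tower. In case 3, and at each good point $\mathfrak p$ in case 1, $y_{np^s}$ is rationally a twisted Kummer class. It therefore vanishes in the cohomology of the rank one quotient, whose Bloch–Kato group $H^1_f$ is zero. A non-torsion element of a finitely generated $A$-module $H$ lies in $\mathfrak pH_{\mathfrak p}$ for only finitely many height one $\mathfrak p$. So the image of $y_{np^s}$ in $H^1(L_s,W^-)$ is torsion.

The field $\bigcup L_s$ has finite residue field. Hence some $g$ fixing it has $b=\eta\Theta^{-1}(g)-1\neq0$, as one sees at a good point. The torsion of $H^1(L_s,W^-)$ is then $H^0(L_s,b^{-1}W^-/W^-)$. These submodules of a Noetherian module stabilise, after which corestriction is multiplication by $p$. So norm compatible torsion classes vanish, and (E1) follows.

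In case 2, the classes are the images of those in case 1. ∎

In the rest of §§2–5 we fix a Heegner datum. Let $G=\rho(G_{\mathbb Q})$, let $L$ be the compositum of $K_\infty$ and the field cut out by $\rho$, and let $K'=\bigcup_{n\in\mathcal N}K[n]$. Note that $\mu_{p^\infty}\subset L$.

**Lemma 2.2.**

1. *$(\rho,\Psi)$ identifies $\mathrm{Gal}(L/K)$ with $G\times\Gamma$. It maps $G_{K'}$ onto $G\times\Gamma'$ with $\Gamma'\neq1$.*
2. *For $v\mid N$, $H^1(K_v,T)$ is torsion. For $v\mid p$ and $\mathfrak P$ of height one, $H^1(K_v,T^-)_{\mathfrak P}$ is torsion-free.*
3. *If $\mathfrak P$ is vertical and $v\mid pN^+$, then $H^0(K_v,M)_{\mathfrak P}=H^2(K_v,M)_{\mathfrak P}=0$ for every $R[G_{K_v}]$-subquotient $M$ of $T$.*

*Proof.* (1) Let $F$ be $K$ or $K'$. It is unramified at $Np$, so it is linearly disjoint from the field cut out by $\rho$. Thus $\rho(G_F)=G$, and there is $t\notin G_K$ with $\rho(t)=1$. For $g\in G_F$, the commutator $gtg^{-1}t^{-1}\in G_F$ maps to $(1,\Psi(g)^2)$. So the image is $G\times\Psi(G_F)$. Finally $\Psi(G_{K'})\ne1$, because $K_\infty$ ramifies at $p$.

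(2) For $v\mid N$, $H^1(K_v,T)/(\gamma-1)$ embeds in $H^1(K_v,W)$. The latter is $A$-torsion by (W2), local duality and the Euler characteristic formula. Apply Nakayama's lemma at the prime $(\gamma-1)$.

For $v\mid p$ and $r\neq0$, the $r$-torsion of $H^1(K_v,T^-)$ is a quotient of $H^0(K_v,T^-/r)$. This is killed by every $\chi_v(g)-1$, and (W3) applies.

(3) The place $v$ does not split completely in $K_\infty$, so some $g\in G_{K_v}$ has $\Psi(g)\ne1$. In $R/\mathfrak P=(A/\mathfrak p)[[\Gamma]]$, the element $\Psi(g)$ is a non-constant power series, hence transcendental over $A/\mathfrak p$. The determinants of $g-1$ on $T$ and on $T(-1)$ are polynomials in $\Psi(g)$ over $A$ with constant term $1$. So they lie outside $\mathfrak P$. By Cayley–Hamilton they kill $H^0$ and $H^2$ respectively. ∎

## 3. Derivative classes

For each inert $\ell\nmid Np$, choose a place of $\overline{\mathbb Q}$ above $\ell$. At that place choose a Frobenius element $\phi_\ell$ and a lift $\sigma_\ell$ of a generator of tame inertia.

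Let $I\subset R$ be an open ideal containing $\ell+1$ and $a_\ell$. Then $G_{K_\ell}$ acts trivially on $T/IT$, because $\rho(\phi_\ell)^2-1=a_\ell\rho(\phi_\ell)-(\ell+1)$. So classes with values in $T/IT$ can be evaluated at $\phi_\ell^2$ and $\sigma_\ell$.

**Proposition 3.1.** *For each height one prime $\mathfrak P$ there is $\delta\in R\smallsetminus\mathfrak P$ with the following property. For every open ideal $I$, and every $n\in\mathcal N$ with $\ell+1,a_\ell\in I$ for all $\ell\mid n$, there is a class $\kappa_n\in H^1(K,T/IT)$. These classes are compatible with change of $I$, and:*

1. *$\kappa_1=\delta z$;*
2. *$\kappa_n$ is unramified outside $Npn$ and vanishes in $H^1(K_v,T^-/IT^-)$ for $v\mid p$;*
3. *$\kappa_{n\ell}(\phi_\ell^2)=0$ and $\kappa_{n\ell}(\sigma_\ell)=\rho(\phi_\ell)\,\kappa_n(\phi_\ell^2)$.*

This sharpens the finite–singular relation of [Z, Theorem A]. It holds for all Kolyvagin primes, needs no hypothesis on the image, and has twisting automorphism $\rho(\phi_\ell)$.

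*Proof.* By Lemma 2.2(1), there is $g_0\in G_{K'}$ with $d=\det(g_0-1\mid T)\notin\mathfrak P$. If $\mathfrak P$ is vertical, take $g_0\mapsto(1,\gamma')$ with $\gamma'\ne1$. Otherwise take $g_0\mapsto(\rho(\phi_q^2),1)$ for an inert $q\nmid Np$, and use (W2).

Put $M=T/IT$. The element $d$ kills $H^0(K[n],M)$. So it kills the kernel and cokernel of
$$\mathrm{res}:H^1(K,M)\to H^1(K[n],M)^{\mathrm{Gal}(K[n]/K)}.$$

Let $D_\ell=\sum_{i=1}^{\ell}i\sigma_\ell^i$ and $D_n=\prod_{\ell\mid n}D_\ell$. Let $\mathrm{Tr}$ be the sum of a fixed set of lifts of $\mathrm{Gal}(K[1]/K)$. By (E2) and the identity $(\sigma_\ell-1)D_\ell=\ell+1-\sum_{i=0}^\ell\sigma_\ell^i$, the class $\mathrm{Tr}\,D_nz_n\bmod I$ is Galois invariant.

Choose $c_n$ with $\mathrm{res}\,c_n=d\,\mathrm{Tr}\,D_nz_n$. Then $dc_n$ is independent of this choice. For each $v\mid p$ choose $g_v$ with $\chi_v(g_v)-1\notin\mathfrak P$. Put
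$$d'=\prod_{v\mid p}(\chi_v(g_v)-1),\qquad\kappa_n=d'dc_n,\qquad\delta=d'd^2.$$

Assertion (1) and the first part of (2) are clear. For $v\mid p$, the image of $c_n$ in $H^1(K_v,T^-/IT^-)$ is unramified, by (E1) and because $K[n]/K$ is unramified at $v$. By Sah's lemma for the abelian group $G_{K_v}/I_v$, it is killed by $d'$. This proves (2).

For (3), write $\phi=\phi_\ell$, $\sigma=\sigma_\ell$, $F=\rho(\phi)$ and $U=G_{K[n\ell]}$. Let $x$ and $y$ be $T$-valued cocycles representing $\mathrm{Tr}\,D_nz_n$ and $\mathrm{Tr}\,D_nz_{n\ell}$. The cocycle $y$ vanishes on the inertia group of $U$ at the chosen place. Hence $\sigma^{\ell+1}y=y$ as cocycles, and $(\sigma^iy)(\phi^2)=y(\phi^2)$. In particular
$$(D_\ell y)(\phi^2)=\tfrac{\ell(\ell+1)}2\,y(\phi^2)\in IT,$$
which gives $\kappa_{n\ell}(\phi^2)=0$.

By (E2) there is $a\in T$ with
$$\sum_{i=0}^{\ell}(\sigma^iy)(h)-a_\ell x(h)=(h-1)a\qquad(h\in U).\tag{3.1}$$
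By (E3), $y(\phi^2)=Fx(\phi^2)+(F^2-1)b$ for some $b\in T$. By Cayley–Hamilton, $(\ell+1)F-a_\ell=(F^2-1)\,\ell F^{-1}$. Put $h=\phi^2$ in (3.1) and cancel $F^2-1$, which is injective by (W2). We get
$$a=\ell F^{-1}x(\phi^2)+(\ell+1)b\equiv-Fx(\phi^2)\pmod{IT}.$$

Represent $c_{n\ell}$ by a cocycle $c$ whose restriction to $U$ equals $dD_\ell y\bmod I$. Every cocycle on $G_K$ satisfies $(\sigma c-c)(h)=(h-1)c(\sigma)$. By (3.1), $((\sigma-1)D_\ell y)(h)\equiv-(h-1)a$ for $h\in U$. So $c(\sigma)+da\in M^U$, and this module is killed by $d$. Therefore
$$dc(\sigma)=-d^2a=d^2Fx(\phi^2)=F\,(dc_n)(\phi^2).$$
Multiplying by $d'$ gives (3). ∎

If $\bar\rho$ is irreducible, $d$ can be chosen to be a unit, since otherwise $\mathrm{tr}\,\bar\rho=1+\bar\epsilon$. Then $H^0(K,T/rT)=0$ for all $r$, so $\mathrm{Sel}$ is torsion-free.

## 4. Patching

Fix $\mathfrak P$, a non-principal ultrafilter on $\mathbb N$, and a generator of $\mathbb Z_p(1)$. Let $\mathfrak m$ be the maximal ideal of $R$. In this section $M$ denotes an $R[G_K]$-subquotient of $T$. It has induced submodules $M^+$ at the places above $p$, and hence local conditions $\mathcal F_v$ as in §1.1.

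### Patched cohomology

An *ultraprime* $\mathfrak l$ is a sequence of triples $(\ell_i,\phi_i,\sigma_i)$ as in §3 such that $\phi_i\to\tau$ in $\mathrm{Gal}(L/\mathbb Q)$. Then $\ell_i+1$ and $a_{\ell_i}$ tend to $0$.

Let $\mathfrak n$ be a finite set of ultraprimes whose $i$-th primes are distinct for each $i$, and let $n_i$ be their product. We write $\mathfrak{nl}$ for $\mathfrak n\cup\{\mathfrak l\}$. For a finite $R[\mathrm{Gal}(L/K)]$-module $B$, let $H^1(\mathfrak n,B)$ be the ultraproduct of the groups $H^1(G_{\Sigma\cup n_i},B)$. These have bounded order, so $H^1(\mathfrak n,B)$ is finite. Put
$$\mathsf H(\mathfrak n,M)=\varprojlim_\nu H^1(\mathfrak n,M/\mathfrak m^\nu M),\qquad \mathsf Y(\mathfrak n,M)=\varprojlim_\nu H^1\big(\mathfrak n,(M/\mathfrak m^\nu M)^D\big)^\vee.$$
Ultraproducts, and inverse limits of finite modules, are exact. So, using Artin–Rees, the usual long exact sequences pass to $\mathsf H$ and $\mathsf Y$.

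Let $\Omega$ be the group of sequences $h=(h_i)$ in $G_K$ that tend to $1$ in $\mathrm{Gal}(L/K)$. Evaluating the $i$-th cocycle at $h_i$ gives, directly and by duality, maps
$$\mathrm{ev}_h:\mathsf H(\mathfrak n,M)\to M,\qquad j_h:M\to\mathsf Y(\mathfrak n,M).$$
Both are additive in $h$. For $g\in G_K$ they satisfy
$$\mathrm{ev}_{ghg^{-1}}=g\circ\mathrm{ev}_h,\qquad j_{ghg^{-1}}=\epsilon(g)\,j_h\circ g^{-1}.\tag{4.1}$$

Put $h^\tau=\tau h\tau$. For an ultraprime, the sequences $\phi^2=(\phi_i^2)$, $\sigma=(\sigma_i)$ and $(\tau\phi_i)$ lie in $\Omega$. By additivity, conjugation by $\tau$ and by $\phi$ have the same effect on $\mathrm{ev}$ and $j$. The tame relation $\phi_i\sigma_i\phi_i^{-1}=\sigma_i^{\ell_i}$ then gives
$$\mathrm{ev}_{(\phi^2)^\tau}=\mathrm{ev}_{\phi^2},\qquad\mathrm{ev}_{\sigma^\tau}=-\mathrm{ev}_\sigma,\qquad\text{and likewise for }j.\tag{4.2}$$

### Selmer modules

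For finite $B$ and large $i$, the map $c\mapsto(c(\phi_i^2),c(\sigma_i))$ identifies $H^1(K_{\ell_i},B)$ with $B^2$. The Tate pairing is a unit multiple of $\langle c(\sigma_i),c'(\phi_i^2)\rangle-\langle c(\phi_i^2),c'(\sigma_i)\rangle$. So Poitou–Tate duality gives an exact sequence
$$\mathsf H(\mathfrak n,M)\to\bigoplus_{v\in\Sigma}H^1(K_v,M)\oplus\bigoplus_{\mathfrak l\in\mathfrak n}M^2\xrightarrow{\ \partial\ }\mathsf Y(\mathfrak n,M).$$
At $\mathfrak l$, the first map is $(\mathrm{ev}_{\phi^2},\mathrm{ev}_\sigma)$, and $\partial(x,y)$ is a unit multiple of $j_{\phi^2}y-j_\sigma x$.

For $\mathfrak l\notin\mathfrak n$, the module $\mathsf H(\mathfrak n,M)$ is the kernel of $\mathrm{ev}_\sigma$ on $\mathsf H(\mathfrak{nl},M)$. Dually, $\mathsf Y(\mathfrak n,M)=\mathsf Y(\mathfrak{nl},M)/j_\sigma M$. By induction on $\mathfrak n$, all these modules are finitely generated.

Let $\mathrm{Sel}(\mathfrak n,M)\subset\mathsf H(\mathfrak n,M)$ consist of the classes that lie in $\mathcal F_v$ for $v\in\Sigma$ and have $\mathrm{ev}_{\phi^2}=0$ at each $\mathfrak l\in\mathfrak n$. Let $X(\mathfrak n,M)$ be the quotient of $\mathsf Y(\mathfrak n,M)$ by the $\partial\mathcal F_v$ and by the $j_{\phi^2}M$ for $\mathfrak l\in\mathfrak n$. We omit $M$ when $M=T$. Thus $\mathrm{Sel}(\emptyset)=\mathrm{Sel}$ and $X(\emptyset)=X$.

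For $\mathfrak l\notin\mathfrak n$, let $\mathrm{Sel}^{\mathfrak l}$ and $X^{\mathfrak l}$ be the modules for $\mathfrak{nl}$ with the local condition at $\mathfrak l$ replaced by all of $M^2$. We obtain exact sequences
$$0\to\mathrm{Sel}(\mathfrak n,M)\to\mathrm{Sel}^{\mathfrak l}\xrightarrow{\mathrm{ev}_\sigma}M\xrightarrow{j_{\phi^2}}X(\mathfrak n,M)\to X^{\mathfrak l}\to0,\tag{4.3}$$
$$0\to\mathrm{Sel}(\mathfrak{nl},M)\to\mathrm{Sel}^{\mathfrak l}\xrightarrow{\mathrm{ev}_{\phi^2}}M\xrightarrow{j_\sigma}X(\mathfrak{nl},M)\to X^{\mathfrak l}\to0.\tag{4.4}$$

By Proposition 3.1, the classes $\kappa_{n_i}$ define $\kappa_{\mathfrak n}\in\mathrm{Sel}(\mathfrak n)$ with
$$\kappa_\emptyset=\delta z,\qquad\mathrm{ev}_\sigma\kappa_{\mathfrak{nl}}=\rho(\tau)\,\mathrm{ev}_{\phi^2}\kappa_{\mathfrak n}.\tag{4.5}$$

### Chebotarev and self-duality

Put $\mathrm{Ev}_h=\mathrm{ev}_h+\mathrm{ev}_{h^\tau}$ and $J_h=j_h+j_{h^\tau}$. These are additive in $h$.

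**Lemma 4.1.** *Given $\mathfrak n$, $h\in\Omega$ and finitely many $M$, there is a new ultraprime $\mathfrak l$ such that $\mathrm{ev}_{\phi^2}=\mathrm{Ev}_h$ on each $\mathsf H(\mathfrak n,M)$, and $j_{\phi^2}=J_h$ as maps to each $\mathsf Y(\mathfrak n,M)$.*

*Proof.* Choose increasing finite Galois extensions $F_i/\mathbb Q$, containing $K$, whose union contains $L$. Enlarge $F_i$ so that every cocycle of $G_{\Sigma\cup n_i}$ with values in $M/\mathfrak m^\nu M$ or its dual, for $\nu\le i$, factors through $F_i$. There are finitely many such cocycles. By Chebotarev there are $\ell_i\nmid Npn_i$ and a Frobenius $\phi_i$ equal to $\tau h_i$ on $F_i$. Then $\phi_i^2=h_i^\tau h_i$ on $F_i$. ∎

We say that this $\mathfrak l$ is *attached to* $h$.

Scale the determinant pairing $\langle\,,\rangle$ on $W$ so that it is $A$-valued and perfect after localising at $\mathfrak P\cap A$. Extend it $R$-bilinearly to $T$, and put $(x,y)=\langle x,\rho(\tau)y\rangle$. This form is symmetric and is perfect on $T_{\mathfrak P}$. For $g\in G_K$ it satisfies $(gx,g^\tau y)=\epsilon(g)(x,y)$.

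**Lemma 4.2.** *There is an $R$-linear map $\mathrm{Sel}(\mathfrak n)\to\mathrm{Hom}_R(X(\mathfrak n),R)$, $c\mapsto\beta_c$, with*
$$\beta_c(j_hx)=(x,\mathrm{ev}_{h^\tau}c).$$

*Proof.* Let $c$ be a cocycle with values in $T/\mathfrak m^\nu T$, and let $\lambda\in(R/\mathfrak m^\nu)^\vee$. The formula $c^\lambda(g)(x)=\lambda\big((x,c(g^\tau))\big)$ defines a cocycle with values in $(T/\mathfrak m^\nu T)^D$. Define $\beta_c$ by $\lambda(\beta_c\xi)=\xi(c^\lambda)$. In the limit this gives $\beta_c:\mathsf Y(\mathfrak n,T)\to R$ with the stated formula.

Now let $c\in\mathrm{Sel}(\mathfrak n)$. For $\mathfrak l\in\mathfrak n$, $\beta_c$ kills $j_{\phi^2}T$ by (4.2). For $v\mid N$, it kills $\partial\mathcal F_v$ because that module is torsion. For $v\mid p$, the restriction of $c$ to $\tau G_{K_v}\tau$ comes from $\rho(\tau)T^+$. Since $(T^+,\rho(\tau)T^+)=0$, the restriction of $c^\lambda$ to $G_{K_v}$ comes from the annihilator of $T^+$. So it pairs trivially with $\mathcal F_v$. ∎

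## 5. The bound at one prime

Let $S=R_{\mathfrak P}$, with uniformiser $\pi\in R$ and residue field $k$. **In this section all modules are localised at $\mathfrak P$**, and a bar denotes reduction modulo $\pi$. An element of a free $S$-module is *primitive* if it is not divisible by $\pi$.

**Theorem 5.1.** *Suppose that $z$ is not torsion and that:*

1. *$\mathfrak P\neq(\gamma-1)$, or $G$ contains a scalar $\neq1$;*
2. *$\bar T$ is irreducible, or $N^-=1$.*

*Then $\mathrm{Sel}$ and $X$ have rank one, and $\Delta_{\mathfrak P}\in2\mathbb Z_{\ge0}$.*

We keep these hypotheses throughout the section.

**Lemma 5.2.**

1. *The $\mathrm{ev}_h$ have no common kernel on $\mathsf H(\mathfrak n,M)$, and the images of the $j_h$ generate $\mathsf Y(\mathfrak n,M)$. The functor $\mathsf H(\mathfrak n,-)$ is left exact, and $\mathsf Y(\mathfrak n,-)$ is right exact.*
2. *$\mathrm{Sel}(\mathfrak n)$ is free. If $e\in\mathrm{Sel}(\mathfrak n)$ is primitive, then $\beta_e:X(\mathfrak n)\to S$ is onto. In particular $\mathrm{rank}\,\mathrm{Sel}(\mathfrak n)\le\mathrm{rank}\,X(\mathfrak n)$.*

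*Proof.* (1) If $\mathfrak P\neq(\gamma-1)$, take the central element $(1,\gamma)$ of $\mathrm{Gal}(L/K)$. It acts on $M$ and $M^D$ by $\omega=\gamma$ and $\omega'=\gamma^{-1}$. If $\mathfrak P=(\gamma-1)$, take $(u,1)$ with $u\ne1$ scalar; it acts by $\omega=\omega'=u$. In both cases $\omega-1$ and $\omega'-1$ lie outside $\mathfrak P$. They kill the $H^0$ terms in the long exact sequences, which gives the exactness statements.

By Sah's lemma they also kill, at every finite level, the kernel of restriction to $G_L$. So if $(\omega-1)c\neq0$, we can choose $h_i\in G_L$ with $c_i(h_i)\ne0$ for all $i$ in a set of the ultrafilter. Thus, before localisation, $\omega-1$ kills the common kernel of the $\mathrm{ev}_h$. The same argument for $M^D$ shows that $\omega'-1$ kills $\mathsf Y/\sum_hj_hM$. Now localise, noting that a single element outside $\mathfrak P$ kills the kernel of $M\to M_{\mathfrak P}$.

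(2) By (1), $\mathsf H(\mathfrak n,T)$ is torsion-free. Its quotient by $\mathrm{Sel}(\mathfrak n)$ embeds in $\bigoplus_{v\mid p}H^1(K_v,T^-)\oplus\bigoplus_{\mathfrak l\in\mathfrak n}T$, which is torsion-free by Lemma 2.2(2). So $e$ is primitive in $\mathsf H(\mathfrak n,T)$, and its image in $\mathsf H(\mathfrak n,\bar T)$ is nonzero. By (1), some $\mathrm{ev}_he$ is primitive. Apply Lemma 4.2. ∎

### Invariance of the defect

If $\kappa_{\mathfrak n}\ne0$, write $\kappa_{\mathfrak n}=\pi^{a(\mathfrak n)}e_{\mathfrak n}$ with $e_{\mathfrak n}$ primitive, and put
$$\Delta(\mathfrak n)=2a(\mathfrak n)-\mathrm{len}\,X(\mathfrak n)_{\rm tors}.$$
Call $\mathfrak n\to\mathfrak{nl}$ a *step* if $\mathrm{ev}_{\phi^2}\kappa_{\mathfrak n}\neq0$. In that case $\kappa_{\mathfrak{nl}}\ne0$ by (4.5).

Let $\psi:M_1\to M_2$ be a map of finitely generated rank one $S$-modules which induces multiplication by $\pi^i$ on the free quotients. The snake lemma gives
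$$\mathrm{len}\,\mathrm{coker}\,\psi-\mathrm{len}\ker\psi=\mathrm{len}\,M_{2,\rm tors}-\mathrm{len}\,M_{1,\rm tors}+i.\tag{5.1}$$

**Lemma 5.3.** *If $\mathfrak n\to\mathfrak{nl}$ is a step and $X(\mathfrak{nl})$ has rank one, then $X(\mathfrak n)$ has rank one and $\Delta(\mathfrak n)=\Delta(\mathfrak{nl})$.*

*Proof.* By (4.5), $\mathrm{ev}_{\phi^2}\kappa_{\mathfrak n}$ and $\mathrm{ev}_\sigma\kappa_{\mathfrak{nl}}$ are both $\pi^u$ times primitive vectors, with the same $u$. By Lemma 4.2 and (4.2),
$$\beta_{e_{\mathfrak n}}(j_{\phi^2}T)=\pi^{u-a(\mathfrak n)}S,\qquad\beta_{e_{\mathfrak{nl}}}(j_\sigma T)=\pi^{u-a(\mathfrak{nl})}S.\tag{5.2}$$
So in each of (4.3) and (4.4), the maps into and out of $T$ both have rank at least one, hence exactly one. It follows in turn that $X^{\mathfrak l}$ is torsion, that $X(\mathfrak n)$ and $\mathrm{Sel}(\mathfrak n)$ have rank one, and that $\mathrm{Sel}^{\mathfrak l}$ has rank two.

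Let $x=\mathrm{len}\,X^{\mathfrak l}$ and $t=\mathrm{len}\,\mathrm{Sel}^{\mathfrak l}/(S\kappa_{\mathfrak n}\oplus S\kappa_{\mathfrak{nl}})$. By (4.3), the map
$$T/S\,\mathrm{ev}_\sigma\kappa_{\mathfrak{nl}}\to X(\mathfrak n)$$
has cokernel of length $x$ and kernel of length $t-a(\mathfrak n)$. Its source has torsion of length $u$. By (5.1) and (5.2),
$$x-t+a(\mathfrak n)=\mathrm{len}\,X(\mathfrak n)_{\rm tors}-u+(u-a(\mathfrak n)).$$
So $\Delta(\mathfrak n)=t-x$. The same computation with (4.4) gives $\Delta(\mathfrak{nl})=t-x$. ∎

### Reaching a cyclic module

Put $r(\mathfrak n)=\dim_k\bar X(\mathfrak n)$.

**Lemma 5.4.** *A finite chain of steps leads from $\emptyset$ to some $\mathfrak n$ with $r(\mathfrak n)\le1$.*

*Proof.* Fix $g\in G_K$ mapping to $(1,\gamma)$. By (4.1), for $b\in\mathbb Z$,
$$\mathrm{Ev}_{g^bhg^{-b}}=\gamma^b\mathrm{ev}_h+\gamma^{-b}\mathrm{ev}_{h^\tau},\qquad J_{g^bhg^{-b}}=\gamma^{-b}j_h+\gamma^bj_{h^\tau}.\tag{5.3}$$

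We first treat irreducible $\bar T$. Let $\kappa_{\mathfrak n}\neq0$ and $r=r(\mathfrak n)\ge2$. Write $e=e_{\mathfrak n}$ and $\bar X=\bar X(\mathfrak n)$. Let $\mathcal J\subset\mathrm{Hom}_k(\bar T,\bar X)$ be the span of the $\bar J_h$, and put $\lambda(h)=\overline{\mathrm{Ev}_he}$.

Suppose $\lambda(h)\ne0$, and let $\mathfrak l$ be attached to $h$. Then $\mathfrak n\to\mathfrak{nl}$ is a step. By (4.4), $\bar j_\sigma$ kills $\lambda(h)$, so it has rank at most one. Both $\bar J_h$ and $\bar j_\sigma$ have cokernel $\bar X^{\mathfrak l}$. Hence
$$r(\mathfrak{nl})\le r-\mathrm{rank}\,\bar J_h+1.\tag{5.4}$$

*Claim. If the images of the maps in $\mathcal J$ span $\bar X$, then $\lambda\ne0$. If moreover $\mathcal J$ contains an injective map, then some step lowers $r$.*

The first assertion holds because $\bar\beta_e\ne0$ and $\bar\beta_e\bar J_h=(\,\cdot\,,\lambda(h))$. For the second, fix a basis $t_1,t_2$ of $\bar T$ and put $q(h)=\bar J_ht_1\wedge\bar J_ht_2$. The $\bar J_h$ form an additive group. If $q$ vanished identically, polarisation would show that no element of $\mathcal J$ is injective.

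So choose $h_1,h_2$ with $\lambda(h_1)\ne0$ and $q(h_2)\neq0$. We have $q(h_1h_2)+q(h_1h_2^{-1})=2q(h_1)+2q(h_2)$. It follows that $\lambda$ and $q$ are both nonzero at one of $h_1$, $h_2$, $h_1h_2$, $h_1h_2^{-1}$. The claim now follows from (5.4).

**Case 1: $\bar T$ is irreducible and $\mathfrak P\ne(\gamma-1)$.** Here $\gamma^2\ne1$ in $k$. By (5.3), $\mathcal J$ is also the span of the $\bar j_h$. So its images span $\bar X$, and it is stable under precomposition with $G_K$.

Suppose every element of $\mathcal J$ has rank at most one. Two nonzero elements with different images then have the same kernel, since otherwise their sum is injective. Such a pair exists because $r\ge2$. Any other nonzero element differs in image from one of the two. So all nonzero elements have the same kernel. This is a $G_K$-stable line, a contradiction. By the claim, some step lowers $r$.

**Case 2: $\mathfrak P=(\gamma-1)$.** Here $\bar T=W\otimes\mathrm{Frac}\,A$. By (W1), (4.1) and Lemma 5.2, the $\bar j_h$ span all of $\mathrm{Hom}_k(\bar T,\bar X)$.

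Let $\iota$ be the $A$-linear involution $\gamma\mapsto\gamma^{-1}$ of $R$. Letting $\tau$ act as $\rho(\tau)\otimes\iota$ makes $T$ a $G_{\mathbb Q}$-module. So $\tau$ acts $\iota$-semilinearly on $\mathsf Y(\mathfrak n,T)$. We normalise the sign of this action so that $\tau j_h=j_{h^\tau}\tau$. It permutes the $\partial\mathcal F_v$, and by (4.2) it descends to the modules $X(\mathfrak n)$ and $X^{\mathfrak l}$. Modulo $\pi$ it is $k$-linear.

We have $\bar J_h=\bar j_h+\tau\bar j_h\tau$. So $\mathcal J$ is the space of all $\tau$-equivariant maps $\bar T\to\bar X$. The eigenspaces $\bar T^{(\pm)}$ are lines, so the images of $\mathcal J$ span $\bar X$. If both eigenspaces of $\bar X$ are nonzero, the claim gives a step lowering $r$.

Otherwise $\tau$ acts on $\bar X$ by a sign $s$. Choose $h$ with $\lambda(h)\ne0$, and attach $\mathfrak l$ to it. The map $\bar J_h$ has rank one and kills $\bar T^{(-s)}$. Hence $(\bar T^{(-s)},\lambda(h))=0$, which means that $\lambda(h)$ spans $\bar T^{(-s)}$.

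The map $\bar j_\sigma$ kills this line, and it anticommutes with $\tau$ by (4.2). So its image lies in the $(-s)$-eigenspace of $\bar X(\mathfrak{nl})$. Its cokernel $\bar X^{\mathfrak l}$ has sign $s$ and dimension $r-1\geq1$. Therefore either $r(\mathfrak{nl})=r-1$, or $r(\mathfrak{nl})=r$ and both eigenspaces of $\bar X(\mathfrak{nl})$ are nonzero. At most two steps lower $r$.

**Case 3: $\bar T$ is reducible.** Then $N^-=1$, and $\mathfrak P$ is vertical by (W1). Write $0\to M_1\to\bar T\to M_2\to0$ with $\dim M_i=1$.

The line $M_1$ is stable under $\rho(G_{\mathbb Q})=\rho(G_K)$. So it equals $\bar T^+$ at all places above $p$ or at none. Thus one of the $M_i$, call it $M_{\rm rel}$, has $M^+=M$ at every $v\mid p$. The other, $M_{\rm str}$, has $M^+=0$ at every $v\mid p$.

By Lemma 2.2(3), the functors $H^1(K_v,-)$ for $v\in\Sigma$ are exact on subquotients of $T$. So the local conditions for $T$ surject onto those for $\bar T$ and $M_2$. Since $\mathsf Y$ is right exact, we get an exact sequence
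$$X(\mathfrak n,M_1)\to\bar X(\mathfrak n)\to X(\mathfrak n,M_2)\to0.\tag{5.5}$$

Let $M$ be one of the $M_i$. By (4.3) and (4.4), the integer $\dim\mathrm{Sel}(\mathfrak n,M)-\dim X(\mathfrak n,M)$ is independent of $\mathfrak n$. For $\mathfrak n=\emptyset$, Poitou–Tate duality and the vanishing of the local $H^2$ give
$$0\to\mathrm{Sel}(\emptyset,M)\to H^1(G_\Sigma,M)\to\bigoplus_{v\mid p}H^1(K_v,M)/\mathcal F_v\to X(\emptyset,M)\to H^2(G_\Sigma,M)\to0.$$
The Euler characteristic formulas give $\dim H^1(G_\Sigma,M)-\dim H^2(G_\Sigma,M)=1$ and $\sum_{v\mid p}\dim H^1(K_v,M)=2$. Hence
$$\dim\mathrm{Sel}(\mathfrak n,M)-\dim X(\mathfrak n,M)=\begin{cases}+1&M=M_{\rm rel},\\-1&M=M_{\rm str}.\end{cases}\tag{5.6}$$

Suppose $\kappa_{\mathfrak n}\ne0$, and consider the following homomorphisms on $\Omega$:

- $h\mapsto\mathrm{Ev}_h\kappa_{\mathfrak n}$;
- $h\mapsto\mathrm{Ev}_h|_{\mathrm{Sel}(\mathfrak n,M_i)}$, for each $i$ with $\mathrm{Sel}(\mathfrak n,M_i)\ne0$;
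- $h\mapsto\big(J_h:M_i\to X(\mathfrak n,M_i)\big)$, for each $i$ with $X(\mathfrak n,M_i)\neq0$.

The element $\gamma$ has infinite order in $k^\times$. So, for vectors $x\ne0$ and $y$, the sequence $\gamma^bx+\gamma^{-b}y$ takes each value at most twice. By Lemma 5.2(1) and (5.3), each of the homomorphisms above has infinite image.

By B. H. Neumann's lemma, no group is a finite union of subgroups of infinite index. So there is $h$ at which all these homomorphisms are nonzero. The attached $\mathfrak l$ gives a step.

For $M=M_i$, (4.3) gives $\dim X^{\mathfrak l}=\max(\dim X(\mathfrak n,M)-1,0)$. By (4.4), $\dim X(\mathfrak{nl},M)\le\dim X^{\mathfrak l}+1$. If $\mathrm{Sel}(\mathfrak n,M)\neq0$, then $\mathrm{ev}_{\phi^2}$ is onto and $\dim X(\mathfrak{nl},M)=\dim X^{\mathfrak l}$.

By (5.6), repeating such steps lowers $\dim X(\cdot,M_{\rm rel})$ to $0$ and $\dim X(\cdot,M_{\rm str})$ to $1$, and keeps them there. Then $r\le1$ by (5.5). ∎

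*Proof of Theorem 5.1.* Take the chain of Lemma 5.4, ending at $\mathfrak n$. The module $X(\mathfrak n)$ is cyclic, and $\beta_{e_{\mathfrak n}}$ maps it onto $S$. So $X(\mathfrak n)\cong S$ and $\Delta(\mathfrak n)=2a(\mathfrak n)$. Apply Lemma 5.3 backwards along the chain. We find that $X$ has rank one, hence so does $\mathrm{Sel}$. Since $\delta\in S^\times$,
$$\Delta_{\mathfrak P}=\Delta(\emptyset)=2a(\mathfrak n).\qquad∎$$

## 6. Proofs of Theorems A and B

*Proof of Theorem B.* The class $z$ is not torsion by Cornut–Vatsal [CV]. By Proposition 2.1, Theorem 5.1 applies at every height one prime, including $(p)$. ∎

*Proof of Theorem A.* Theorem 5.1 at the non-vertical prime $(\gamma-1-p)$ gives the ranks. By (W1), $\bar T$ is reducible only at the finitely many vertical primes described in Theorem A. So Theorem 5.1 gives every assertion except at $\mathfrak P=(\pi)$, where $\pi=\gamma-1$. There $G$ is not known to contain a scalar, so we specialise.

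Let $H=H^1(G_\Sigma,T)$. Since $H^0(K,W)=0$, the module $H_{\mathfrak P}$ is free. Moreover $H/\pi H$ embeds in $H^1(G_\Sigma,W)$, and $\mathrm{Sel}_{\mathfrak P}$ is saturated in $H_{\mathfrak P}$ by Lemma 2.2(2). Put $a=\mathrm{len}(\mathrm{Sel}/Rz)_{\mathfrak P}$ and $b=\mathrm{len}(X_{\rm tors})_{\mathfrak P}$. Then
$$rz=\pi^ae,\qquad\mathrm{Fitt}_1(X)=\pi^b\mathfrak a,$$
where $r\notin\mathfrak P$, $\mathfrak a\not\subset\mathfrak P$, and $e\in H$ has non-torsion image $\bar e$ in $H^1(G_\Sigma,W)$.

For all but finitely many good points $\mathfrak p$, the prime $\mathfrak Q=(\mathfrak p,\pi)$ contains neither $r$ nor $\mathfrak a$, and $\bar e\notin\mathfrak pH^1(G_\Sigma,W)_{\mathfrak p}$. Fix such a point. Mark the objects of the specialised datum with a dash, and put $V'=W_{\mathfrak p}/\mathfrak pW_{\mathfrak p}$. If $\varpi$ is a uniformiser of $A_{\mathfrak p}$, then
$$R'_{(\pi)}=R_{\mathfrak Q}/\varpi,\qquad T'_{(\pi)}=T_{\mathfrak Q}/\varpi.$$

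The image of $\bar e$ in $H^1(G_\Sigma,V')$ is nonzero. So $z'$ is $\pi^a$ times a primitive element of $H^1(G_\Sigma,T')_{(\pi)}$. In particular $z'$ is not torsion.

The following modules vanish at $\mathfrak Q$:
$$T(-1)_{G_K},\qquad H^2(K_v,T)\ \ (v\mid N),\qquad H^2(K_v,T^+)\ \ (v\mid p).$$
Indeed, their fibres at $\mathfrak Q$ are dual to $H^0(K,V')$, $H^0(K_v,V')$ and $H^0(K_v,V'^-)$, which are zero. Hence, at $\mathfrak Q$, the module $\mathsf Y(\emptyset,T)$ commutes with reduction modulo $\varpi$, and the local conditions for $T$ surject onto those for $T'$.

Thus $X'_{(\pi)}=X_{\mathfrak Q}/\varpi$, and its first Fitting ideal is $(\pi^b)$. Theorem 5.1 applies to the specialised datum by Proposition 2.1. It gives $2a-b\in2\mathbb Z_{\ge0}$. ∎

## 7. Proof of Theorem C

Here $W$ and $W^\pm$ are free [H07, §§2.1, 2.4], and we take $\langle\,,\rangle$ perfect. Also $-1\in G$: it is the limit of $\rho(g)^{p^n}$ for any $g$ with $\bar\rho(g)=-1$. So Lemma 5.2 is available at every height one prime.

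Take $\mathfrak h$ with $\mathbb Z_p$-coefficients. Let $x:A\to\mathbb Z_p$ be the good point given by $E$, and put $\Lambda=\mathbb Z_p[[\Gamma]]$. A subscript $x$ refers to the specialised datum.

**Step 1: the specialisation.** By [BCS, Theorem 1.2.2(b)], under our hypotheses the divisibility of Theorem B is an equality in $\Lambda$, for the parametrisation used there. Their Heegner class generates the same $\Lambda$-module as the $p$-stabilised class [CGLS, Remark 4.1.3].

Let $\pi_1,\pi_2$ be the two degeneracy maps from level $\Gamma_0(N)\cap\Gamma_1(p)$ to $X_0(N)$, followed by this parametrisation. We have $\pi_1U_p=a_p\pi_1-\pi_2$ and $\pi_2U_p=p\pi_1$. So $\pi_1-\alpha^{-1}\pi_2$ intertwines $U_p$ with $\alpha$, and it induces a map $W_x\to T_pE$.

Howard's CM point $h_{c,1}$ maps to $P_{cp}$ under $\pi_1$ and to $P_c$ under $\pi_2$ [H07, §2.2]. So for $p\mid c$, the class $\mathfrak X_c$ maps to the Kummer class of
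$$\alpha^{-1}\mathrm{Tr}_{K[cp]/K[c]}(P_{cp}-\alpha^{-1}P_c)=P_c-\alpha^{-1}P_{c/p}.$$
Thus $z_x$ maps to the class of Theorem B. So $z_x$ is not torsion. Hence $z\neq0$, and $z$ is not torsion because $\mathrm{Sel}$ is torsion-free.

Since $E[p]$ is irreducible, $W_x\to T_pE$ is a non-negative power of $p$ times an isomorphism. The equality of [BCS] therefore gives $\Delta_{x,\mathfrak q}\le0$ for every height one prime $\mathfrak q$ of $\Lambda$.

**Step 2: the divisor $\sum\Delta_{\mathfrak P}\mathfrak P$ is principal.** Let
$$C=\mathrm{Cone}\Big(R\Gamma(G_\Sigma,T)\to\bigoplus_{v\mid p}R\Gamma(K_v,T^-)\Big)[-1].$$
This complex is perfect and commutes with base change [N06]. By residual irreducibility and duality, its residual cohomology vanishes outside degrees $1$ and $2$. We have $H^1(C)=\mathrm{Sel}$, and Poitou–Tate duality gives
$$0\to X\to H^2(C)\to D\to0,\qquad D=\bigoplus_{v\mid p}H^2(K_v,T^+)\oplus\bigoplus_{v\mid N}H^2(K_v,T).$$

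The terms of $D$ at $p$ vanish at all height one primes. This follows from (W3), since the character of $T^+(-1)$ is $\iota(\chi_v)^{-1}$. Put
$$\mathcal E=\prod_{v\mid N}\det\big(1-\Psi(\mathrm{Fr}_v)\mathrm{Fr}_v\mid V(-1)_{I_v}\big)\in R\smallsetminus\{0\}.$$
Then $\mathrm{len}\,D_{\mathfrak P}=\mathrm{ord}_{\mathfrak P}\mathcal E$ for every $\mathfrak P$. For non-vertical $\mathfrak P$, this follows from $H^2(K_v,T)=T(-1)_{G_{K_v}}$. For vertical $\mathfrak P$, both sides are zero by Lemma 2.2(3) and the transcendence argument in its proof.

By Theorem A, $H^1(C)$ and $H^2(C)$ have rank one. So $C$ is represented by a square matrix $u:R^m\to R^m$ of rank $m-1$. The functional $\beta_z$ extends uniquely to $H^2(C)\to\mathrm{Frac}\,R$, and so gives a row vector $w$ with $wu=0$. Regard $z$ as a column vector with $uz=0$. Then
$$z\,w=\theta\cdot\mathrm{adj}(u)\qquad\text{for a unique }\theta\in(\mathrm{Frac}\,R)^\times.$$

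Fix $\mathfrak P$. Put $a=\mathrm{len}(\mathrm{Sel}/Rz)_{\mathfrak P}$, and let $a'$ be the least valuation of an entry of $w$. The Smith normal form of $u$ gives
$$\mathrm{ord}_{\mathfrak P}\theta=a+a'-\mathrm{len}\,H^2(C)_{\mathfrak P,\rm tors}.$$
By Lemma 5.2(2), $\beta_z(X_{\mathfrak P})=\mathfrak P^aR_{\mathfrak P}$. So (5.1), applied to $X\to H^2(C)$, gives
$$\mathrm{len}\,D_{\mathfrak P}=\mathrm{len}\,H^2(C)_{\mathfrak P,\rm tors}-\mathrm{len}\,X_{\mathfrak P,\rm tors}+a-a'.$$
Adding the two equations, we get
$$\mathrm{ord}_{\mathfrak P}\theta+\mathrm{len}\,D_{\mathfrak P}=\Delta_{\mathfrak P}.\tag{7.1}$$
Thus $\mathrm{ord}_{\mathfrak P}(\theta\mathcal E)=\Delta_{\mathfrak P}\ge0$ for all $\mathfrak P$. Since $R$ is normal, $\theta\mathcal E\in R$.

**Step 3: conclusion.** The same construction for the specialised datum gives $\theta_x$ satisfying (7.1) over $\Lambda$.

At the vertical prime $\ker(R\to\Lambda)$ the module $D$ vanishes. So $w$ is integral there and reduces to $w_x$. Also $\mathrm{adj}(u)$ reduces to $\mathrm{adj}(u_x)$, which is nonzero because $\mathrm{Sel}_x$ has rank one. Hence $\theta$ is integral at this prime, and $x(\theta)=\theta_x$.

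By normality, $\mathrm{Fitt}_0(D)\subset\mathcal ER$. Since $D_x=D\otimes_R\Lambda$, we get $\mathrm{ord}_{\mathfrak q}\,x(\mathcal E)\le\mathrm{len}\,(D_x)_{\mathfrak q}$ for every height one prime $\mathfrak q$ of $\Lambda$. Therefore
$$\mathrm{ord}_{\mathfrak q}\,x(\theta\mathcal E)\le\Delta_{x,\mathfrak q}\le0.$$
So $x(\theta\mathcal E)$ is a unit of $\Lambda$, and $\theta\mathcal E$ is a unit of the local ring $R$. Hence every $\Delta_{\mathfrak P}$ is zero. ∎
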